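\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[lemma]{Example}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\heat}{(\partial_t-L)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Ricci DeTurck flow of $W^{2,2}$-metrics]{A short proof of the Lamm--Simon theorem on the Ricci DeTurck flow of $W^{2,2}$-metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lamm and Simon that a $W^{2,2}$ metric on a four-manifold, uniformly equivalent to a background metric of bounded geometry, is the initial value of a unique, instantaneously smooth Ricci DeTurck flow. The closed and non-compact cases are both covered, together with the accompanying estimates. One pointwise inequality for a scalar function replaces the blow-up arguments and trace estimates of the original proof. One integration by parts yields both the energy inequality and uniqueness.
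\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we give an elementary proof of the theorem of Lamm and Simon \cite{LS} on four dimensional Ricci DeTurck flows whose initial metric lies in $W^{2,2}\cap L^\infty$ and need not be continuous.

Fix a smooth Riemannian manifold $(M,h)$. Throughout, $\nabla$, $\Rm$, norms, balls and integrals are those of $h$. The Ricci DeTurck flow with background $h$ is the equation $\partial_tg=-2\mathrm{Rc}(g)+\mathcal L_Xg$, where $X^k=g^{pq}(\Gamma(g)^k_{pq}-\Gamma(h)^k_{pq})$. It is the gauge for Hamilton's Ricci flow \cite{Ha} found by DeTurck \cite{De}. Written out as in \cite[Lemma 2.1]{Shi}, it has the form
\begin{equation}\label{flow}
\partial_tg=Lg+g^{-1}*g^{-1}*\nabla g*\nabla g+g^{-1}*g*\Rm,\qquad L:=g^{pq}\nabla_p\nabla_q,
\end{equation}
where $*$ stands for a linear combination of contractions by $h$. Our proof uses only this form.

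Shi \cite{Shi} solved \eqref{flow} for complete initial metrics of bounded curvature. Simon \cite{Si} and Koch and Lamm \cite{KL} treated initial metrics which are $L^\infty$-close to $h$; see also \cite{LiS}. Lamm and Simon \cite{LS} removed the closeness assumption for $W^{2,2}$ metrics in dimension four. Later, Chu and Lee \cite{CL} considered $W^{1,n}$ metrics in dimension $n$, and Lee and Liu \cite{LL} considered continuous metrics satisfying a Morrey condition.

The works closest to ours are \cite{LS} and \cite{CL}. Both obtain higher derivative bounds from a gradient bound by a nonlinear Bernstein argument. They prove the gradient bound by rescaling and contradiction, and they control $g$ through integral estimates for the two traces $\mathrm{tr}_hg$ and $\mathrm{tr}_gh$. In \cite{LS}, further blow-up arguments show that the derivative bounds are small. The $W^{2,2}$ energy, continuity in $L^2$ and uniqueness each receive their own computation.

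We organise the proof around the function
\[
V=V(g):=1+|\nabla g|^2+|\nabla^2g|,
\]
which bounds $|\partial_t g|$ and whose $L^2$ norm is critical in dimension four. There are three simplifications.
\begin{enumerate}
\item Under the a priori assumption $tV\le1$, the estimates for higher derivatives are linear (Lemma \ref{higher}).
\item Let $\Psi$ be the sum of $tV$ and the distance from $g$ to a fixed set of metrics containing the initial values. At scale $\sqrt t$ this function is Lipschitz and small in $L^2$, so it is small pointwise (Lemma \ref{pointwise}). This controls $g$, $g^{-1}$, $\nabla g$ and $\nabla^2g$ together, and it is the source of all the pointwise smallness statements.
\item The pair $(\nabla g,\nabla^2g)$ and the difference of two solutions satisfy the same differential inequality, with potential of size $V$. A single estimate (Lemma \ref{energy}) therefore gives energy growth and uniqueness.
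\end{enumerate}
The tools are the maximum principle, the Sobolev inequality and short time existence for smooth data. No result of \cite{LS} or \cite{CL} is used.

Several ideas are borrowed. The overall plan of smoothing the data, keeping the local energy small and passing to a limit is that of \cite{LS}, and it goes back to Struwe \cite{St}. So does the use of an $L^2$ estimate for uniqueness. Both \cite{LS} and \cite{CL} combine derivative bounds with small integrals to obtain pointwise bounds. Estimating the distance to a constraint set at the smoothing scale is familiar from harmonic maps \cite{SU,Wa}. Lemma \ref{higher} is a case of the Bernstein--Shi method, and \eqref{form} is a form bound of the kind used by Brezis and Kato \cite{BK}.

\section{Main results}

Let $\Lambda\ge1$. We assume that $(M^4,h)$ is smooth, connected, complete and without boundary, that $\nabla^i\Rm$ is bounded for every $i\ge0$, and that
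\begin{equation}\label{bg}
\sum_{i=0}^4\sup_M|\nabla^i\Rm|\le\Lambda,\qquad \inj(M,h)\ge\Lambda^{-1}.
\end{equation}
Every closed manifold, and every manifold of bounded geometry, satisfies this for some $\Lambda$. We write
\[
e(g):=|\nabla g|^2+|\nabla^2g|^2,\qquad E_r(g):=\sup_{x\in M}\int_{B_r(x)}e(g).
\]
The first theorem concerns data of finite total energy and corresponds to \cite[Theorem 2.1]{LS}.

\begin{thm}\label{global}
Let $a>1$, and let $g_0\in W^{2,2}_{\loc}$ be a metric with $\int_Me(g_0)<\infty$ and
\begin{equation}
a^{-1}h\le g_0\le ah\quad\text{almost everywhere}.\tag{a}\label{a}
\end{equation}
For each $\ep\in(0,1)$ there are $r\in(0,1]$ and $T>0$, depending on $g_0,h,a,\ep$, and a smooth solution $g$ of \eqref{flow} on $M\times(0,T]$ such that
\begin{align}
&(4a)^{-1}h\le g(t)\le4ah,\tag{$\mathrm a_t$}\label{at}\\
&E_r(g(t))\le\ep,\tag{$\mathrm b_t$}\label{bt}\\
&t^j|\nabla^jg(t)|^2\le c_j,\tag{$\mathrm c_t$}\label{ct}\\
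&g(t)\to g_0\ \text{ in }W^{2,2}(B_1(x))\text{ as }t\searrow0,\tag{$\mathrm d_t$}\label{dt}\\
&\sup_{B_1(x)}t^j|\nabla^jg(t)|^2\to0\ \text{ as }t\searrow0,\tag{$\mathrm e_t$}\label{et}\\
&\int_{B_{R_0}(x)}e(g(t))\le\int_{B_{R_1}(x)}e(g_0)+\frac{Kt}{(R_1-R_0)^2}\tag{$\mathrm f_t$}\label{ft}
\end{align}
for all $t\in(0,T]$, $x\in M$, $j\ge1$ and $0<R_0<R_1\le2$. Here $K=K(a,\Lambda,r)$, and $c_j=c_j(h,a,\ep)\to0$ as $\ep\to0$.

If $\ep\le\ep_0(a,\Lambda)$, then $g$ is unique among smooth solutions which lie between $(400a)^{-1}h$ and $400ah$, satisfy \eqref{bt}, and converge to $g_0$ in $L^2_{\loc}$ as $t\searrow0$.
\end{thm}

We deduce it from the following version, in which the total energy may be infinite.

\begin{thm}\label{local}
For $a>1$ there is $\ep_1=\ep_1(a,\Lambda)>0$ with the following property. Let $0<r\le1$ and $0<\ep\le\ep_1$. Suppose that $g_0\in W^{2,2}_{\loc}$ satisfies \eqref{a} and
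\begin{equation}
E_{2r}(g_0)\le\ep.\tag{b}\label{b}
\end{equation}
Then there are $T=T(a,\Lambda,r,\ep)>0$ and a smooth solution of \eqref{flow} on $M\times(0,T]$ for which \eqref{at}--\eqref{ft} and the uniqueness statement of Theorem \ref{global} hold, with $2\ep$ in place of $\ep$ in \eqref{bt}.
\end{thm}

The case $r=\Lambda=1$ contains \cite[Theorem 2.2]{LS}, with the same dependence of constants. There \eqref{at} has $400a$ in place of $4a$, and the uniqueness class is smaller. The results of \cite{LS} on the related Ricci flow and on scalar curvature take this solution as their input, and we do not reprove them.

\begin{rmk}\label{scale}
In \cite[Theorem 2.1]{LS} the constant in \eqref{ft} is displayed as depending only on $a$ and the radii. It is proved in that form after one rescaling of $h$ and $g_0$ \cite[Theorem 6.5]{LS}, and we obtain the same statement. Indeed, the metric $\lambda^{-2}g_0$ with background $\lambda^{-2}h$ has
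\[
E_2=\sup_x\int_{B_{2\lambda}(x)}\bigl(\lambda^{-2}|\nabla g_0|^2+|\nabla^2g_0|^2\bigr).
\]
This tends to zero with $\lambda$, by H\"older's inequality and $\nabla g_0\in W^{1,2}(M)\subset L^4(M)$. So Theorem \ref{local} applies with $r=\Lambda=1$. Without rescaling, the constant has to depend on $g_0$; see Example \ref{example}.
\end{rmk}

\section{Outline of the paper and conventions}

Section \ref{sec:pointwise} contains the pointwise estimates and Section \ref{sec:energy} the integral estimates. They are combined in Section \ref{sec:existence} to construct the solution. Uniqueness is proved in Section \ref{sec:unique}. The two appendices collect standard facts on smooth data and on bounded geometry, including the choice of a radius $r_0=r_0(\Lambda)\le1$.

Constants $C$ depend only on $a$ and $\Lambda$. Constants $C(r)$ may also depend on $r$, and constants $C_j$ depend on $a$, $h$ and $j$. All of them may change from line to line. We put $b:=400a$ and let $\cK_c$ be the set of symmetric two-tensors between $c^{-1}h$ and $ch$. A solution on $M\times[0,\tau]$ is \emph{regular} if it is smooth and each of $g^{-1},g,\nabla g,\nabla^2g,\dots$ is bounded.

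Let $g$ be a smooth solution with values in $\cK_b$. Then $V$ is locally Lipschitz, and
\begin{equation}\label{basic}
|\partial_tg|\le CV,\qquad|\nabla V|\le2V^{3/2}+|\nabla^3g|.
\end{equation}
Applying $\nabla^j$ to \eqref{flow} and commuting derivatives gives, for $j\ge1$,
\begin{equation}\label{structure}
|\heat\nabla^jg|\le C_j\sum|\nabla^{k_1}g|\cdots|\nabla^{k_m}g|.
\end{equation}
The sum is over $m\ge0$ and $1\le k_i\le j+1$ with $k_1+\dots+k_m\le j+2$, and the empty product is $1$. The constant involves only $a$, $j$ and the bounds for $\nabla^i\Rm$ with $i\le j$.

\section{$L^\infty$- and derivative estimates}\label{sec:pointwise}

In this section we bound the scale invariant quantities
\[
N_j:=t^{j/2}|\nabla^jg|,\qquad\Psi:=tV+\dist(g,\cK_{2a}),
\]
where the distance is taken in each fibre. Note that
\begin{equation}\label{meaning}
\Psi\le\frac1{4a}\quad\Longrightarrow\quad g\in\cK_{4a}\ \text{ and }\ tV\le1.
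\end{equation}
In turn, $tV\le1$ implies $t\le1$, $N_1\le1$ and $N_2\le1$.

\begin{lemma}\label{higher}
There are constants $A_j=A_j(h,a)\ge1$ such that every regular solution on $M\times[0,\tau]$ with $\Psi\le\frac1{4a}$ satisfies $N_j\le A_j$ for all $j\ge1$. The constant $A_3$ depends only on $a$ and $\Lambda$.
\end{lemma}

\begin{proof}
Let $j\ge3$, assume the claim for lower orders, and let $k\in\{j-1,j\}$. Consider \eqref{structure} at order $k$. If a product contains $\nabla^{k+1}g$ or $\nabla^kg$, its other factors have total order at most two. In every other product all factors have order less than $j$. Since $t,N_1,N_2\le1$, it follows that
\[
t^{(k+2)/2}|\heat\nabla^kg|\le C_k(N_{k+1}+N_k+1).
\]
For any tensor $u$ we have $\heat|u|^2\le-2b^{-1}|\nabla u|^2+2|u||\heat u|$. Young's inequality therefore gives
\[
t\heat N_k^2\le-b^{-1}N_{k+1}^2+C_k(N_k^2+1).
\]
Put $F:=N_j^2+b(C_j+1)N_{j-1}^2$, with $C_j$ taken from this inequality. Since $N_{j-1}\le A_{j-1}$, we obtain $t\heat F\le C_j'-F$. The function $F$ is bounded and vanishes at $t=0$, so $F\le C_j'$ by the maximum principle (Lemma \ref{maxp}).
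\end{proof}

The next lemma is the main pointwise estimate.

\begin{lemma}\label{pointwise}
Let $g$ be a smooth solution on $M\times(0,\tau]$ with $\Psi\le\frac1{4a}$ and $N_3\le A_3$. Suppose that $g(t)\to g_0$ in $L^2_{\loc}$ as $t\searrow0$, where $g_0$ has values in $\cK_{2a}$. Then
\[
\Psi(x,t)^3\le C\omega(x,t),\qquad\text{where }\ \omega(x,t):=\sup_{0<s\le t}\|V(g(s))\|_{L^2(B_{\sqrt t}(x))}.
\]
\end{lemma}

\begin{proof}
Parallel transport preserves $\cK_{2a}$, so $|\nabla\dist(g,\cK_{2a})|\le|\nabla g|\le t^{-1/2}$. With \eqref{basic}, this shows that $\Psi(\cdot,t)$ has Lipschitz constant at most $At^{-1/2}$, where $A=3+A_3$. Hence $\Psi(\cdot,t)\ge\frac12\Psi(x,t)$ on the ball about $x$ of radius $\Psi(x,t)\sqrt t/(2A)$. This ball lies in $B:=B_{\sqrt t}(x)$, and so
\[
t\,\Psi(x,t)^3\le C\|\Psi(\cdot,t)\|_{L^2(B)}.
\]
On the other hand, $\dist(g(t),\cK_{2a})\le|g(t)-g_0|$ and $|\partial_tg|\le CV$. Thus
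\[
\|\Psi(\cdot,t)\|_{L^2(B)}\le t\|V(g(t))\|_{L^2(B)}+C\int_0^t\|V(g(s))\|_{L^2(B)}\,ds\le Ct\,\omega(x,t).\qedhere
\]
\end{proof}

Since $N_1^2\le\Psi$, the lemma makes $N_1$ small wherever $\omega$ is small. Landau's interpolation inequality passes this on to all orders.

\begin{lemma}\label{landau}
If $N_k\le A_k$ for all $k\ge1$, then for all $j\ge1$
\[
N_{j+1}(x,t)^2\le C_j\sup_{B_{\sqrt t}(x)}N_j(\cdot,t).
\]
\end{lemma}

\begin{proof}
Call the supremum $m$, and let $0<\sigma<1$. Apply Taylor's formula to $\nabla^jg$, in a parallel frame, along the geodesics of length $\sigma\sqrt t$ starting at $x$. This gives $N_{j+1}(x,t)\le C(\sigma^{-1}m+\sigma A_{j+2})$. Take $\sigma=\frac12\sqrt{m/A_j}$, or let $\sigma\to0$ if $m=0$.
\end{proof}

\section{Growth of the local $W^{2,2}$ energy}\label{sec:energy}

In this section we first show that $V$ is a small potential when the local energy is small. We then use this in an $L^2$ estimate.

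\begin{lemma}\label{sobolev}
Let $r\le r_0$, and let $g$ be smooth with $E_r(g)\le\ep\le1$. Then for $x\in M$ and $0<\sigma\le r$,
\begin{equation}\label{Vsmall}
\|V\|_{L^2(B_\sigma(x))}\le C\sqrt\ep+C(r)\sigma^2,\qquad\|V\|_{L^2(B_2(x))}\le C(r).
\end{equation}
Moreover, every compactly supported Lipschitz function $\phi$ satisfies
\begin{equation}\label{form}
\int_MV\phi^2\le C\sqrt\ep\int_M|\nabla\phi|^2+C(r)\int_M\phi^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $B=B_r(x)$, and let $\phi_B$ denote the mean of a function $\phi$ over $B$ in normal coordinates. The Euclidean Sobolev--Poincar\'e inequality in dimension four gives
\[
\|\phi-\phi_B\|_{L^4(B)}\le C\|\nabla\phi\|_{L^2(B)},\qquad|\phi_B|\le C(r)\|\phi\|_{L^2(B)}.
\]
Apply this to $|\nabla g|$ and put $W:=2(|\nabla g|-|\nabla g|_B)^2+|\nabla^2g|$. Then $V\le W+C(r)$ on $B$, and $\|W\|_{L^2(B)}\le C\sqrt\ep$. This proves the first inequality in \eqref{Vsmall}, and the second follows by covering. Also,
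\[
\int_BV\phi^2\le\|W\|_{L^2(B)}\|\phi\|_{L^4(B)}^2+C(r)\int_B\phi^2\le C\sqrt\ep\int_B|\nabla\phi|^2+C(r)\int_B\phi^2.
\]
Summing over a cover of $M$ by such balls, with multiplicity at most $C$, gives \eqref{form}.
\end{proof}

\begin{lemma}\label{energy}
There is $\ep_2=\ep_2(a,\Lambda)\in(0,1]$ with the following property. Let $r\le r_0$, and let $g,\tilde g$ be smooth solutions with values in $\cK_b$ and with $E_r\le\ep_2$ at all times. Consider either of the choices
\[
\text{\rm(i)}\quad u=(\nabla g,\nabla^2g),\ \ f=V(g);\qquad\qquad\text{\rm(ii)}\quad u=g-\tilde g,\ \ f=|u|.
\]
Then every compactly supported Lipschitz function $\eta\ge0$ on $M$ satisfies
\[
\frac d{dt}\int_M\eta^2|u|^2\le C(r)\int_M(\eta^2+|\nabla\eta|^2)f^2.
\]
\end{lemma}

\begin{proof}
Put $U=V(g)$ in case (i) and $U=V(g)+V(\tilde g)$ in case (ii). In both cases
\begin{equation}\label{common}
|u|\le f,\qquad|\nabla f|\le|\nabla u|+2U^{1/2}f,\qquad|\heat u|\le C\bigl(U^{1/2}|\nabla u|+Uf\bigr).
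\end{equation}
In case (i), use \eqref{basic} and \eqref{structure} with $j=1,2$. A product containing $\nabla^3g$ is at most $V^{1/2}|\nabla^3g|$, and every other product is at most $V^2$. In case (ii), subtract the two equations \eqref{flow} and use $|g^{-1}-\tilde g^{-1}|\le C|u|$. Apart from $Lu$, each resulting term is at most $CU|u|$ or $CU^{1/2}|\nabla u|$.

Now write
\[
D:=\int\eta^2|\nabla u|^2,\qquad I:=\int\eta^2Uf^2,\qquad J:=\int(\eta^2+|\nabla\eta|^2)f^2.
\]
We integrate $\int\eta^2\langle u,Lu\rangle$ by parts, using $|\nabla g^{-1}|\le CU^{1/2}$. By \eqref{common} and Young's inequality,
\begin{align*}
\frac d{dt}\int\eta^2|u|^2&\le-\frac2bD+C\int\bigl(|\nabla\eta|+\eta U^{1/2}\bigr)f\,\eta|\nabla u|+CI\\
&\le-\frac1bD+C(I+J).
\end{align*}
By \eqref{common} we also have $\int|\nabla(\eta f)|^2\le C(D+I+J)$. So \eqref{form} with $\phi=\eta f$ gives
\[
I\le C\sqrt{\ep_2}\,(D+I)+C(r)J.
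\]
For small $\ep_2$ this implies $I\le C\sqrt{\ep_2}\,D+C(r)J$. After decreasing $\ep_2$ once more, the term $-D/b$ absorbs the resulting multiple of $D$.
\end{proof}

\begin{cor}\label{growth}
Let $r\le r_0$, and let $g$ be a smooth solution on $M\times[0,\tau]$ with values in $\cK_b$ and $E_r(g(t))\le\ep_2$ for all $t$. Then \eqref{ft} holds with $g_0=g(0)$ and $K=C(r)$. Moreover,
\begin{equation}\label{L2}
\|g(t)-g(0)\|_{L^2(B_2(x))}\le C(r)t.
\end{equation}
\end{cor}

\begin{proof}
In case (i) of Lemma \ref{energy} we have $|u|^2=e(g)$. Choose $0\le\eta\le1$ equal to $1$ on $B_{R_0}(x)$ and to $0$ outside $B_{R_1}(x)$, with $|\nabla\eta|\le(R_1-R_0)^{-1}$. Integrating in time and using \eqref{Vsmall} gives \eqref{ft}. The estimate \eqref{L2} follows from $|\partial_tg|\le CV$ and \eqref{Vsmall}.
\end{proof}

\section{Existence and behaviour at time zero}\label{sec:existence}

In this section we obtain a uniform existence time for smooth data and then pass to the limit.

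\begin{prop}\label{smooth}
There are $\ep_3=\ep_3(a,\Lambda)\in(0,\ep_2]$ and, for each $r\le r_0$, a time $S=S(a,\Lambda,r)>0$ with the following property. Let $g_0$ be a smooth metric with values in $\cK_{2a}$, with bounded covariant derivatives of every order, and with $E_{2r}(g_0)\le\ep_3/2$. Then there is a regular solution on $M\times[0,S]$ with $g(0)=g_0$ and
\begin{equation}\label{boot}
\Psi\le\frac1{4a},\qquad E_r(g(t))\le\ep_3.
\end{equation}
\end{prop}

\begin{proof}
Suppose that a regular solution starting at $g_0$ satisfies \eqref{boot} on $[0,\tau]$, where $\tau\le S\le r^2$. Lemmas \ref{higher} and \ref{pointwise} together with \eqref{Vsmall}, and Corollary \ref{growth}, give on $[0,\tau]$
\[
\Psi^3\le C\sqrt{\ep_3}+C(r)S,\qquad E_r(g(t))\le\tfrac12\ep_3+C(r)S.
\]
Choose first $\ep_3$ and then $S$ so small that these imply $\Psi\le\frac1{8a}$ and $E_r\le\frac34\ep_3$.

By Theorem \ref{short}, there is a solution on a maximal interval $[0,\tau^*)$ which is regular on compact subintervals. Along it, $\sup_M\Psi$ and $E_r$ are continuous in $t$, and \eqref{boot} holds strictly at $t=0$. By the previous paragraph, \eqref{boot} therefore holds on $[0,\tau^*)\cap[0,S]$.

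If $\tau^*\le S$, then Lemma \ref{higher} and \eqref{flow} bound every derivative of $g$ on $[\tau^*/2,\tau^*)$, and $g$ stays in $\cK_{4a}$. So $g$ extends regularly to $\tau^*$, and beyond it by Theorem \ref{short}. This contradicts maximality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Put $\rho:=\frac12\min\{r,r_0,\ep_1^{1/4}\}$. The mollified metrics $g_{0,\kappa}$ of Lemma \ref{mollify} have values in $\cK_{2a}$, converge to $g_0$ in $W^{2,2}_{\loc}$, and satisfy $E_{2\rho}(g_{0,\kappa})\le C\ep_1$. Fix $\ep_1\le\ep_2/2$ so that $C\ep_1\le\ep_3/2$. Proposition \ref{smooth} with radius $\rho$ then gives solutions $g_\kappa$ on a common interval $[0,S]$. Note that $\rho$ depends only on $a$, $\Lambda$ and $r$.

By Lemma \ref{higher} and the Arzel\`a--Ascoli theorem, a sequence of these solutions with $\kappa\to0$ converges smoothly on compact subsets of $M\times(0,S]$ to a solution $g$. The limit satisfies $\Psi\le\frac1{4a}$, $N_j\le A_j$ and the two conclusions of Corollary \ref{growth}, with $g_0$ as initial value. Thus \eqref{at} and \eqref{ft} hold, and $g(t)\to g_0$ in $L^2_{\loc}$. In particular, Lemmas \ref{pointwise} and \ref{landau} apply to $g$. We check the remaining statements in turn.

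\smallskip
\eqref{bt}. Take $R_0=r$ and $R_1=2r$ in \eqref{ft}. By \eqref{b}, we have $E_r(g(t))\le2\ep$ for $t\le T:=\min\{S,\ep r^2/K\}$.

\smallskip
\eqref{ct}. Apply \eqref{Vsmall} with radius $\min\{r,r_0\}$. After decreasing $T=T(a,\Lambda,r,\ep)$, it gives
\[
\omega(x,t)\le C\sqrt\ep+C(r)t\le C\sqrt\ep\qquad\text{for }t\le T.
\]
Hence $N_1^2\le\Psi\le C\ep^{1/6}=:c_1$ by Lemma \ref{pointwise}. By Lemma \ref{landau} we may take $c_{j+1}:=C_j\sqrt{c_j}$. These constants depend only on $h,a,\ep$ and tend to zero with $\ep$.

\smallskip
\eqref{dt}. By \eqref{ft}, the pair $u(t)=(\nabla g(t),\nabla^2g(t))$ is bounded in $L^2(B_1(x))$. Since $g(t)\to g_0$ in $L^2_{\loc}$, it converges weakly to $u_0=(\nabla g_0,\nabla^2g_0)$. In \eqref{ft} take $R_0=1$, let $t\searrow0$, and then let $R_1\searrow1$. Distance spheres are null sets, so
\[
\limsup_{t\searrow0}\|u(t)\|_{L^2(B_1(x))}\le\|u_0\|_{L^2(B_1(x))}.
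\]
The convergence is therefore strong.

\smallskip
\eqref{et}. By \eqref{dt} and the embedding $W^{1,2}_{\loc}\subset L^4_{\loc}$, we have $V(g(t))\to V(g_0)$ in $L^2_{\loc}$. For $y$ in a fixed ball $B_R(x)$,
\[
\omega(y,t)\le\|V(g_0)\|_{L^2(B_{\sqrt t}(y))}+\sup_{s\le t}\|V(g(s))-V(g_0)\|_{L^2(B_{R+1}(x))}.
\]
The right side tends to zero uniformly in $y$, by absolute continuity of the integral. Lemma \ref{pointwise} shows that $N_1\to0$ locally uniformly, and Lemma \ref{landau} then shows the same for every $N_j$.

\smallskip
Uniqueness follows from Theorem \ref{unique} below, since $2\ep\le\ep_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Put $\ep':=\min\{\ep/2,\ep_1\}$. Since $e(g_0)\in L^1(M)$ and $\vol B_{2r}(x)\le Cr^4$, there is $r\le1$ with $E_{2r}(g_0)\le\ep'$. Apply Theorem \ref{local} with $\ep'$, and take $\ep_0:=2\ep_1$.
\end{proof}

The following example, which plays no part in the proofs, justifies the last sentence of Remark \ref{scale}.

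\begin{ex}\label{example}
Let $M=(\R/\frac12\mathbb Z)^4$ with its flat metric $h$, so that $B_1(x)=M$. The metric $v(x_1,t)(dx_1^2+dx_2^2)+dx_3^2+dx_4^2$ is a Ricci DeTurck flow when $\partial_tv=(\log v)''$. In that case
\[
\frac d{dt}\int(v'')^2=-2\mathcal I(v),\qquad\mathcal I(v):=\int v'''(\log v)'''.
\]
Since $\log(1+y^2)$ is not a polynomial, there is a small $\psi\in C_c^\infty(\R)$ such that $P=1+y^2+\psi$ is positive and $\mathcal I(P)<0$. Let $w$ be smooth and periodic, equal to $x_1^2$ near $0$ and positive elsewhere in a period. For small $\lambda$, the function $v_0=\lambda^2+w+\lambda^2\psi(x_1/\lambda)$ has $\mathcal I(v_0)=\lambda^{-3}\mathcal I(P)+O(1)<0$.

The data $v_0(kx_1)$, $k\in\mathbb N$, satisfy \eqref{a} with a common $a$. Along their smooth flows, $\int_Me(g(t))$ initially grows at a rate of order $k^6$. By Theorem \ref{unique}, these are the flows of Theorem \ref{global} when $\ep\le\ep_0$.
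\end{ex}

\section{Uniqueness}\label{sec:unique}

Here we use case (ii) of Lemma \ref{energy}.

\begin{thm}\label{unique}
Let $g,\tilde g$ be smooth solutions on $M\times(0,\tau]$ with values in $\cK_b$. Suppose that for some $r>0$ both satisfy $E_r\le\ep_2$ at all times, and that $g(t)-\tilde g(t)\to0$ in $L^2_{\loc}$ as $t\searrow0$. Then $g=\tilde g$.
\end{thm}

\begin{proof}
We may assume $r\le r_0$. The function $m(t):=\sup_x\int_{B_1(x)}|g(t)-\tilde g(t)|^2$ is bounded and lower semicontinuous. Apply Lemma \ref{energy} with $\eta=1$ on $B_1(x)$, $\eta=0$ outside $B_2(x)$ and $|\nabla\eta|\le1$, and integrate from time zero. Covering $B_2(x)$ by $C$ unit balls gives
\[
m(t)\le C(r)\int_0^tm(s)\,ds.
\]
By Gronwall's lemma, $m=0$.
\end{proof}

\appendix

\section{Smooth initial data}

We use the following standard result. No lower bound for $\tau$ is needed.

\begin{thm}\label{short}
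Let $g_0$ be a smooth metric for which $g_0^{-1}$ and all $\nabla^jg_0$, $j\ge0$, are bounded. Then for some $\tau>0$ there is a regular solution of \eqref{flow} on $M\times[0,\tau]$ with $g(0)=g_0$.
\end{thm}

This is local existence for a strictly parabolic quasilinear system on a manifold of bounded geometry; see \cite[Theorem B]{BGIM}, and \cite{Am} for the linear theory. The linearisation of \eqref{flow} has the scalar, uniformly elliptic principal part $L$. The cited theorem therefore gives, for each $k$, a unique solution in the uniform H\"older space $C^{k+2,\alpha}$ on a short time interval. Letting $k$ vary bounds each derivative near $t=0$, and interior Schauder estimates bound it away from $t=0$.

\section{Facts on bounded geometry}

By \cite{Ei}, there is $r_0=r_0(\Lambda)\le1$ such that, in normal coordinates on any ball of radius $4r_0$, we have $\frac12\delta\le h\le2\delta$ and each derivative of $h_{pq}$ is bounded independently of the centre. For derivatives of order at most four, the bounds depend only on $\Lambda$.

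Together with volume comparison, this gives $C^{-1}\sigma^4\le\vol B_\sigma(x)\le C\sigma^4$ for $\sigma\le10$. Let $\{x_i\}$ be a maximal $r$-separated set, where $r\le1$. The balls $B_r(x_i)$ cover $M$. A ball of radius $4r$ contains at most $C$ of the points $x_i$, and a ball of radius $3$ contains at most $C(r)$ of them. These are the covering facts used above.

Now take $r=r_0$, and fix $\chi\in C_c^\infty((-2r_0,2r_0))$ with $\chi\ge0$ and $\chi=1$ on $[0,r_0]$. Dividing the functions $\chi(d(x_i,\cdot))$ by their sum gives a partition of unity $\{\varphi_i\}$ subordinate to the balls $B_{2r_0}(x_i)$. Its derivatives of each order are bounded uniformly in $i$, and those of order at most two are bounded by $C$.

\begin{lemma}\label{maxp}
Let $g$ have values in $\cK_b$, and let $F$ be smooth and bounded on $M\times[0,\tau]$. Suppose that $F(\cdot,0)\le A$, and that $\heat F\le0$ wherever $F>A$. Then $F\le A$.
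\end{lemma}

\begin{proof}
The function $\zeta:=\sum_id(x_1,x_i)\varphi_i$ is non-negative and proper. Its Hessian is bounded, since $\nabla^2\zeta(x)=\sum_i(d(x_1,x_i)-d(x_1,x))\nabla^2\varphi_i(x)$. Choose $\beta>\sup|L\zeta|$. If $\sup F>A$, then for small $\sigma>0$ the function $F-\sigma(\zeta+\beta t)$ attains its maximum at a point where $F>A$, and hence $t>0$. At that point $\heat F\ge\sigma(\beta-L\zeta)>0$, a contradiction.
\end{proof}

\begin{lemma}\label{mollify}
Let $g_0\in W^{2,2}_{\loc}$ satisfy \eqref{a}, and let $0<\rho\le r_0/2$. For small $\kappa>0$ there are smooth metrics $g_{0,\kappa}$ with values in $\cK_{2a}$ and with bounded covariant derivatives of every order, such that $g_{0,\kappa}\to g_0$ in $W^{2,2}_{\loc}$ as $\kappa\to0$ and
\[
E_{2\rho}(g_{0,\kappa})\le C\bigl(\rho^4+E_{4\rho}(g_0)\bigr).
\]
\end{lemma}

\begin{proof}
Let $M_{i,\kappa}$ be componentwise convolution, in the normal coordinates at $x_i$, with a standard non-negative mollifier of radius $\kappa\le\rho$. Put $M_\kappa:=\sum_i\varphi_iM_{i,\kappa}$ and $g_{0,\kappa}:=M_\kappa g_0$. The derivative bounds and the convergence are the usual properties of convolution.

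We have $a^{-1}M_\kappa h\le g_{0,\kappa}\le aM_\kappa h$ and $|M_\kappa h-h|\le C\kappa$. So $g_{0,\kappa}$ has values in $\cK_{2a}$ for small $\kappa$. Finally, the supports of at most $C$ of the $\varphi_i$ meet $B_{2\rho}(x)$, and convolution commutes with coordinate derivatives. Minkowski's inequality then gives
\[
\|g_{0,\kappa}\|_{W^{2,2}(B_{2\rho}(x))}^2\le C\|g_0\|_{W^{2,2}(B_{4\rho}(x))}^2\le C\bigl(\rho^4+E_{4\rho}(g_0)\bigr).\qedhere
\]
\end{proof}

\end{document}
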